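\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of Swap Connectivity for the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact goodness-of-fit test for the Ising model needs a Markov chain that
can reach every configuration with the observed sufficient statistics.
Mart\'in del Campo, Cepeda and Uhler showed that for sparse configurations in
the plane simple swaps suffice, if the number of disagreeing edges may deviate
by $2$ from its observed value. We give a short, self-contained proof of this
theorem by one extremal argument. It uses no isoperimetric result and no
classification of optimal configurations, and it applies to every rectangular
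lattice with at most one twelfth of its interior occupied. We also show that
the extension these authors state for dimension $d\ge3$ is false: there, no
bound on the deviation that depends only on $d$ is sufficient.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model~\cite{Ising} describes binary variables on a lattice that
interact with their nearest neighbors. It has two sufficient statistics, the
number of ones and the number of edges whose endpoints disagree. Given their
values, all configurations are equally likely. The fit of the model can
therefore be tested exactly by comparing an observed configuration with
uniform samples that share its statistics.

Besag and Clifford~\cite{BC89} proposed drawing such samples by repeatedly
swapping a one and a zero, but the resulting chain can be
reducible~\cite{BB00}. Markov bases~\cite{DS98} guarantee irreducibility at a
high computational cost, and sequential importance sampling~\cite{XS14} avoids
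Markov chains altogether. Mart\'in del Campo, Cepeda and Uhler~\cite{MCU} kept
the swaps and enlarged the sample space. Their main connectivity theorem
\cite[Theorem~3.7]{MCU} says that, for sparse configurations in dimension two,
it is enough to let the second statistic deviate by $2$. Their proof, the only
earlier one we know of, has three parts. It determines the configurations with
the most singletons, using the isoperimetric theorem of Harary and
Harborth~\cite{HH76}. It reshapes rectangles by a procedure with four cases.
Finally, it dismantles a general configuration layer by layer with seven types
of swaps, assuming ample room outside the bounding rectangle.

In this paper we replace these three parts by one extremal argument. Surplus
ones can be stored as singletons, so we may delete and add sites as well as
relocate them. We number the sites along growing squares and take a reachable
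set with the least sum of numbers, leaving out one exceptional kind of set. If
this set skipped a site, we could lower the sum by moving one site or one row.
So it is an initial segment of the numbering, and the theorem follows. The
argument only moves sites to earlier positions, so it needs no room outside
the configuration. Sparsity is used only to store the singletons, and density
$1/12$ is enough.

An extension to dimension $d\ge3$, with deviation $2(d-1)$, is stated in
\cite[Theorem~3.9]{MCU} with the details of the proof omitted. This statement
cannot be proved, because it is false for every $d\ge3$. We show that a cube
of side $3$ is a counterexample, and that larger cubes defeat every bound
depending only on $d$.

Several of our ingredients have earlier sources. Storing ones as singletons,
transferring a row site by site, and aiming for a nearly square shape all
appear in~\cite{MCU}. Row transfers are also standard in the study of Kawasaki
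dynamics~\cite{BHN06,GL15}. The order by growing squares comes from
edge-isoperimetric theory~\cite{AB95,HH76}. The fact that rectangles arise
when no empty site has two occupied neighbors is familiar from bootstrap
percolation~\cite{AL88}. Our counterexample bounds surface area by counting
lines, as in~\cite{LW49}, and it reflects the known cost of starting a new
layer on a three-dimensional droplet~\cite{BAC96}. No result of these papers
is used in our proofs.

The paper is organized as follows. Section~\ref{s:background} fixes notation.
Section~\ref{s:chain} treats dimension one, proves the main theorem in
dimension two, and ends with the counterexample in higher dimensions. Two
short auxiliary proofs are in the appendices.

\section{Background}\label{s:background}

\subsection{Ising model}
Write $[n]=\{1,\dots,n\}$, and let $L=(V,E)$ be the lattice graph on
$V=[N_1]\times\dots\times[N_d]$, with all $N_i\ge3$. The sufficient statistics
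of a configuration $y\in\{0,1\}^V$ are
\[
T_1(y)=\sum_{i\in V}y_i,\qquad T_2(y)=\sum_{\{i,j\}\in E}|y_i-y_j|.
\]
We keep the standing convention of \cite[Section~3.1]{MCU} that all
configurations vanish on the boundary of $L$. A configuration is then
identified with its set of ones, a subset $A$ of the interior $\Lambda$ of
$L$. Let $e(A)$ be the number of edges with both ends in $A$, and let
$\deg_A(v)$ be the number of neighbors of a site $v$ in $A$. A site $v\in A$
with $\deg_A(v)=0$ is a \emph{singleton}. Interior sites have $2d$ neighbors,
so
\begin{equation}\label{eq:stats}
T_1(A)=|A|,\qquad T_2(A)=2d\,|A|-2e(A).
\end{equation}
The \emph{sample space} $S(a,b)$ consists of the configurations with $T_1=a$
and $T_2=b$.

\subsection{Simple swaps}
We write $A-r$ and $A+q$ for deleting and adding a site. A \emph{simple swap}
replaces $A$ by $A-r+q$, where $r\in A$ and $q\in\Lambda\setminus A$; the two
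sites need not be adjacent. Two configurations are \emph{connected within} a
family $\mathcal F$ if a sequence of simple swaps leads from one to the other
through members of $\mathcal F$. If all of $S(a,b)$ is connected within
$\mathcal F$, then the swap chain on $\mathcal F$, observed at its visits to
$S(a,b)$, is irreducible.

\section{Irreducibility of the swap chain}\label{s:chain}

\subsection{The 1-dimensional Ising model}
On a line the sample space needs no enlargement \cite[Theorem~3.3]{MCU}. The
argument of~\cite{MCU} shortens to a few lines when put in extremal form, and
we include it in Appendix~\ref{a:1d}.

\begin{prop}\label{p:1d}
For $d=1$, any two configurations in $S(a,b)$ are connected within $S(a,b)$.
\end{prop}

\subsection{The 2-dimensional Ising model}
In the plane an enlargement is needed, since every swap applied to a
$2\times2$ square increases $T_2$ \cite[Example~3.1]{MCU}. Fix $a$ and $b$, and
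put
\[
\mathcal S^*(a,b)=S(a,b-2)\cup S(a,b)\cup S(a,b+2),\qquad k=2a-b/2.
\]
By~\eqref{eq:stats}, a set $A$ of size $a$ lies in $S(a,b)$ when $e(A)=k$, and
in $\mathcal S^*(a,b)$ when $|e(A)-k|\le1$. It is convenient to allow smaller
sets too.

\begin{defn}
A set $X\subseteq\Lambda$ is \emph{admissible} if $|X|\le a$ and
$|e(X)-k|\le1$. A \emph{move} deletes, adds or relocates one site. Two
admissible sets are \emph{linked} if a sequence of moves leads from one to the
other through admissible sets.
\end{defn}

Filling up each admissible set with singletons turns moves into swaps. This
gives the following lemma, which is proved in Appendix~\ref{a:2d}.

\begin{lem}\label{l:pad}
Let $12a\le|\Lambda|$. If $A,A'\in S(a,b)$ are linked, then they are connected
within $\mathcal S^*(a,b)$.
\end{lem}

Translate so that $\Lambda=[m]\times[n]$, with $(i,j)$ in column $i$ and row
$j$, and with rows numbered upwards. Order the sites of $\Lambda$
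lexicographically by $(\max(i,j),\,j,\,i)$. For $m=n=4$ their ranks are
\[
\begin{array}{cccc}
13&14&15&16\\
7&8&9&12\\
3&4&6&11\\
1&2&5&10
\end{array}
\]
The \emph{weight} of a set is the sum of the ranks of its sites. We use two
properties of this order.
\begin{enumerate}
\item[(O1)] Every site precedes its upper and right neighbors. In particular,
initial segments of the order are connected in $L$.
\item[(O2)] After exchanging the coordinates if necessary, the initial segment
ending at a given site consists of a rectangle $R=[w]\times[h-1]$ followed by
$(1,h),\dots,(t,h)$, where $t\le w\le h$.
\end{enumerate}
Indeed, for a site $(i,j)$ with $i\le j$, take $(t,h)=(i,j)$ and
$w=\min(j,m)$. For $i>j$, exchange the coordinates and take $(t,h)=(j,i)$ and
$w=\min(i-1,n)$.

We can now prove the main theorem. The hypothesis $a\ll|V|$ of
\cite[Theorem~3.7]{MCU} takes an explicit form. Since $|\Lambda|\ge|V|/9$, it
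holds for lattices of every shape as soon as $a\le|V|/108$.

\begin{thm}\label{t:main}
Let $d=2$ and $12a\le|\Lambda|$. Any two configurations in $S(a,b)$ are
connected within $\mathcal S^*(a,b)$.
\end{thm}

\begin{proof}
The size and the number of edges of an initial segment are monotone, so the
admissible initial segments are consecutive, and hence linked to each other.
By Lemma~\ref{l:pad} it suffices to link each $A\in S(a,b)$ to an initial
segment.

Call an admissible set \emph{tight} if it has $a$ sites and $k-1$ edges. The
set $A$ is not tight. Among the non-tight sets linked to $A$, by links that
may pass through tight sets, choose $X$ of least weight. Suppose that $X$ is
not an initial segment. Let $p$ be its last site and let $Y=X-p$. A
\emph{vacancy} is a site of $\Lambda\setminus X$ that precedes $p$; by
assumption there is one.

\smallskip
\emph{Step 1: Single moves.} If $r\in X$ and $e(X-r)\ge k-1$, then $X-r$ is
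admissible, not tight, and lighter than $X$. Hence
\begin{equation}\label{eq:delete}
e(X-r)\le k-2\qquad\text{for all }r\in X.
\end{equation}
Now $\deg_X(p)\le2$ by (O1), so \eqref{eq:delete} gives $\deg_X(p)\ge1$ and
$e(X)\le k$. We claim that
\begin{equation}\label{eq:vacancy}
\deg_Y(q)<\deg_X(p)\qquad\text{for every vacancy }q.
\end{equation}
Suppose this fails for $q$. Let $r=p$ if $\deg_Y(q)\le3$, and let $r$ be the
upper neighbor of $q$ if $\deg_Y(q)=4$. In both cases $r\in X$ comes after
$q$, and $\deg_X(r)\le\deg_{X-r}(q)\le3$. With \eqref{eq:delete} this gives
$e(X)\le e(X-r+q)\le k+1$. So $X-r+q$ is admissible, not tight, and lighter
than $X$. This contradiction proves \eqref{eq:vacancy}.

The sites preceding $p$ form a connected set, made up of the vacancies and the
nonempty set $Y$. So some vacancy has a neighbor in $Y$, and
\eqref{eq:vacancy} forces $\deg_X(p)=2$. Thus the left and lower neighbors of
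$p$ lie in $X$, and
\begin{equation}\label{eq:closed}
\text{no vacancy has two neighbors in }Y.
\end{equation}

\smallskip
\emph{Step 2: Room for the last row.} Take $p=(t,h)$ and $R=[w]\times[h-1]$ as
in (O2). Let $p=p_1,p_2,\dots,p_\ell$ be the maximal horizontal run of $X$
through $p$, listed from right to left, so that $\ell\ge2$. The site below
$p_1$ lies in $Y$. Applying \eqref{eq:closed} from right to left, so do the
sites below $p_2,\dots,p_\ell$. Let $K$ be a maximal rectangle in $Y\cap R$
containing these $\ell$ sites. Then $K\ne R$. For otherwise all vacancies lie
in row $h$, and the site to the left of $p_\ell$ is a vacancy
violating~\eqref{eq:closed}.

If $K$ misses row $1$, let $Q$ be the row of sites directly below $K$.
Otherwise $K$ has height $h-1$ and width less than $w$, so that
$\ell\le w-1\le h-1$; then let $Q$ be a column of $R$ directly beside $K$. In
both cases $|Q|\ge\ell$, and $K\cup Q$ is a rectangle in $R$ (see
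Figure~\ref{f:room}).

By the maximality of $K$, the segment $Q$ contains a vacancy. A vacancy in $Q$
has a neighbor in $K$, so by \eqref{eq:closed} it has no other neighbor in
$Y$, and its neighbors in $Q$ are vacancies too. Hence all of $Q$ is vacant.
Moreover, the only neighbor of $p$ in $R$ belongs to $K$. So each site of $Q$
has exactly one neighbor in $X$, and that neighbor lies in $K$.

\begin{figure}[tb]
\[
\begin{array}{ccccc}
&p_3&p_2&p_1&\\ \hline
\cdot&\blacksquare&\blacksquare&\blacksquare&\cdot\\
\cdot&\blacksquare&\blacksquare&\blacksquare&\cdot\\
\cdot&\square&\square&\square&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\qquad\qquad
\begin{array}{ccccc}
p_3&p_2&p_1&&\\ \hline
\blacksquare&\blacksquare&\blacksquare&\square&\cdot\\
\blacksquare&\blacksquare&\blacksquare&\square&\cdot\\
\blacksquare&\blacksquare&\blacksquare&\square&\cdot\\
\blacksquare&\blacksquare&\blacksquare&\square&\cdot
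\end{array}
\]
\caption{The two positions of $Q$ (white) next to $K$ (black). The rectangle
$R$ lies below the line.}\label{f:room}
\end{figure}

\smallskip
\emph{Step 3: Moving the row.} Let $q_1,\dots,q_\ell$ be consecutive sites of
$Q$, and put
\[
X_{i,j}=\bigl(X\setminus\{p_1,\dots,p_i\}\bigr)\cup\{q_1,\dots,q_j\}.
\]
Deleting $p_1,\dots,p_\ell$ in turn destroys $2,\dots,2,1$ edges. Adding
$q_1,\dots,q_\ell$ in turn creates $1,2,\dots,2$ edges. No $p_i$ is adjacent
to a $q_j$, so these counts are independent. Thus $X_{\ell,\ell}$ has as many
sites and edges as $X$, so it is admissible and not tight. By (O2) it is
lighter than $X$. It is also linked to $X$:
\begin{itemize}
\item If $e(X)=k$, pass through the sets $X_{i,i}$ for $0<i<\ell$. They have
$|X|$ sites and $k-1$ edges.
\item If $e(X)=k-1$, then $|X|<a$ because $X$ is not tight. Pass through the
sets $X_{i,i+1}$ for $0\le i<\ell$. They have $|X|+1$ sites and $k$ edges.
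\end{itemize}
This contradicts the choice of $X$.
\end{proof}

\subsection{Higher dimensions}
According to \cite[Theorem~3.9]{MCU}, if $a\ll|V|$ then any two configurations
in $S(a,b)$ are connected by swaps with $|T_2-b|\le2(d-1)$ throughout.
Proposition~\ref{p:1d} and Theorem~\ref{t:main} are the cases $d=1$ and $d=2$.
We now show that the remaining cases fail. A \emph{box} is a product of $d$
intervals of integers.

\begin{thm}\label{t:false}
Let $d\ge3$, and let $C\ne C'$ be boxes in $S(a,b)$ with at least $n$ sites
along each side. Every sequence of simple swaps from $C$ to $C'$ contains a
configuration with $T_2\ge b+2M$, where $M$ is a nonnegative integer such that
\[
M(M-1)\ge(n-1)(d-1)(d-2).
\]
\end{thm}

\begin{proof}
By a line we mean an axis-parallel line of $L$. A site outside $C$ has a
coordinate outside the corresponding range of $C$, so at least $d-1$ of the
lines through it miss $C$. Applying this to a site of $C'\setminus C$ shows
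that $|C'\setminus C|\ge n$. A swap changes the number of ones outside $C$ by
at most one. So the sequence contains a configuration $A$ with
$|A\setminus C|=|C\setminus A|=n-1$.

Every line that meets a configuration contributes at least $2$ to $T_2$, and
exactly $2$ if the configuration is a box. A line that meets $C$ contains at
least $n$ sites of $C$, so it also meets $A$. Hence $T_2(A)\ge b+2M$, where
$M$ is the number of lines that meet $A$ and miss $C$. Each of the $n-1$ sites
of $A\setminus C$ lies on at least $d-1$ of these lines, and two lines share
at most one site. Therefore $\binom M2\ge(n-1)\binom{d-1}2$.
\end{proof}

Let $C$ and $C'$ be two translates of a cube of side $n$, in a lattice as
large as we please. For $n=3$ the theorem gives $M\ge d$, so $T_2$ must reach
at least $b+2d$. This contradicts \cite[Theorem~3.9]{MCU}. As $n$ grows, $M$
tends to infinity, so no bound depending only on $d$ can take the place of
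$2(d-1)$. Identifying congruent configurations does not repair the statement
either: for $d=3$, boxes of sizes $3n\times3n\times18n$ and
$2n\times9n\times9n$ both lie in $S(162n^3,234n^2)$.

\appendix

\section{Proof for the 1-dimensional Ising model}\label{a:1d}

\subsection*{Proof of Proposition~\ref{p:1d}}
Let $\Lambda=[m]$. Here $b/2$ is the number of runs of ones. Among the
configurations connected within $S(a,b)$ to a given one, choose one whose
sites have the least sum. Its first run starts at $1$, and consecutive runs
are separated by a single zero. For otherwise some run could be shifted to the
left, without meeting another run, by relocating its last site. Every run
after the first is a singleton, since otherwise its first site could move one
step to the left and join the preceding run. These properties determine the
configuration from $a$ and $b$. \qed

\section{Proof for the 2-dimensional Ising model}\label{a:2d}

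\subsection*{Proof of Lemma~\ref{l:pad}}
Given $U\subseteq\Lambda$ with $|U|\le2a$, at most $10a$ sites lie in $U$ or
next to it. At least $2a$ sites of $\Lambda$ remain, and $a$ of them have the
same checkerboard color. So there are pairwise nonadjacent sites
$w_1,\dots,w_a\in\Lambda$ that are neither in $U$ nor adjacent to it.

A \emph{padding} of an admissible set $X$ is a configuration $B\supseteq X$ of
size $a$ in which the sites of $B\setminus X$ are singletons. It has $e(X)$
edges, so it lies in $\mathcal S^*(a,b)$. Taking $U=X$ shows that paddings
exist, and $A$ and $A'$ are their own paddings. It therefore suffices to
connect paddings $B$ and $B'$ of two admissible sets $X$ and $X'$ that differ
by one move.

Take $U=B\cup B'$. Relocating the sites of $B\setminus X$ one at a time leads,
through paddings of $X$, from $B$ to $X\cup\{w_1,\dots,w_{a-|X|}\}$. In the
same way $B'$ is connected to $X'\cup\{w_1,\dots,w_{a-|X'|}\}$. These two
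configurations differ by one simple swap. \qed

\end{document}
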